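# The Speed of the Weakly Self-Avoiding Walk on $\mathbb Z$ Increases with the Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the speed of the one-dimensional weakly self-avoiding walk (the Domb–Joyce model) is a strictly increasing function of the strength of the repulsion. This settles a conjecture of Greven and den Hollander from 1993. The result extends to walks with drift and to a class of other interactions.

**Key Words:** weakly self-avoiding walk, speed, local time, Ray–Knight representation

**AMS Subject Classification:** 60K35, 60J55, 82B41

## 1. Introduction and Main Results.

Start a simple symmetric random walk $S(0),S(1),\dots$ at the origin of $\mathbb Z$ and count its visits, the one at time zero included:
$$L(t,x):=\#\{0\le s\le t: S(s)=x\}.\tag{1.1}$$
The number of its *self-intersections* is
$$H(t):=\#\{0\le s<s'\le t: S(s)=S(s')\}=\sum_{x\in\mathbb Z}\binom{L(t,x)}2.\tag{1.2}$$
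The *weakly self-avoiding walk* of length $t$ with repulsion $\beta>0$ is the probability measure $\mathbf Q_t^\beta$ whose density with respect to the law $\mathbf P$ of the walk is proportional to $e^{-\beta H(t)}$. Greven and den Hollander (1993) proved that it has a *speed*: there is an analytic function $\theta:(0,\infty)\to(0,1)$ such that for every $\delta>0$
$$\lim_{t\to\infty}\mathbf Q_t^\beta\Big(\big|\,|S(t)|/t-\theta(\beta)\big|>\delta\Big)=0.\tag{1.3}$$
They also put forward the following

**Conjecture:** The function $\beta\mapsto\theta(\beta)$ is strictly increasing.

The problem is recorded as open in Section 1 of Bauerschmidt, Duminil-Copin, Goodman and Slade (2012), and again in Liu (2024). One-dimensional polymers are surveyed in van der Hofstad and König (2001). The results that bear most directly on the conjecture are these.

- König (1996) refines (1.3) to a central limit theorem. For large $\beta$, van der Hofstad (2001) gives a second proof by the lace expansion.
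- Van der Hofstad and den Hollander (1995) show that $\beta^{-1/3}\theta(\beta)$ has a positive finite limit as $\beta\to0$.
- Westwater (1985) proves that the Brownian analogue, the Edwards model, has a speed. There monotonicity follows from scaling.
- Liu (2024), the closest work to ours, proves strict monotonicity for the *continuous-time* walk on $\mathbb Z$. His proof uses a transfer operator for the local times and stochastic domination.

Here we prove the conjecture in its original, discrete-time form.

**Theorem 1.** *For every $\beta>0$ we have $\theta'(\beta)>0$.*

The proof allows a drift and other interactions. For $V:\mathbb Z_+\to\mathbb R$ with $V(0)=0$ put
$$v(n):=V(n+2)-2V(n+1)+V(n).$$
We call $V$ *admissible* if

(a) $v(n)>0$ for all $n\ge0$;

(b) $v(n)$ is non-increasing in $n\ge1$;

(c) $v(n)/\log(1+1/n)$ is non-decreasing in $n\ge1$ and tends to infinity.

From now on $H(t):=\sum_xV(L(t,x))$, and $\mathbf Q_t^{\beta,h}$ is the probability measure with density proportional to $e^{-\beta H(t)+hS(t)}$.

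**Theorem 2.** *Let $V$ be admissible. There is a real-analytic function $\theta(\beta,h)\in(0,1)$ such that for all $\beta>0$, $h\ge0$ and $\delta>0$*
$$\lim_{t\to\infty}\mathbf Q_t^{\beta,h}\Big(\big|\,|S(t)|/t-\theta(\beta,h)\big|>\delta\Big)=0,\tag{1.4}$$
*and*
$$\partial_\beta\theta(\beta,h)>0.\tag{1.5}$$

*Remarks:* (1) Theorem 1 is the case $h=0$, $V(n)=\binom n2$, for which $v\equiv1$. The powers $V(n)=n^\kappa$, $1<\kappa\le2$, are admissible too.

(2) Taking $h>0$ amounts to letting the underlying walk step to the right with probability $e^h/(e^h+e^{-h})$.

(3) The new statement is (1.5). The formula for the speed in Section 3 is that of Greven and den Hollander. We include a short derivation of (1.4) to cover all $V$ and $h$ at once.

(4) We make no claim about monotonicity at a fixed finite length $t$, or about powers $\kappa>2$.

Our method comes from the work of Tóth (2001) on favourite sites. A sum over all times is rewritten as a sum over inverse local times. At such a time the downcrossing numbers form a branching process, and the local time of a site is read off from two consecutive generations. Different initial states of the branching process are then compared through likelihood ratios, as in Tóth's Overshooting Lemma.

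The difficulty is that the interaction couples two consecutive generations. In Liu's continuous-time kernel it splits into one factor for each variable, so it does not disturb the likelihood ratio ordering. In discrete time it reverses that ordering at large local times, for every $\beta>0$; see (2.4). Thus enlarging one generation may diminish the next. We bound this effect from both sides (Lemma 1), and deduce that the expected *total* size of all generations still increases (Lemma 3).

Section 2 introduces the weighted branching kernel, and Section 3 expresses the speed through its top eigenvalue. In Section 4 we state Proposition 2, the monotonicity property on which everything rests, and derive the theorems from it. Section 5 proves three lemmas and then Proposition 2. Four routine facts are stated as Side-lemmas where they are needed and are proved in Section 6.

## 2. Preparations.

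Fix an admissible $V$.

**Side-lemma 1.** *For admissible $V$, the ratio $V(n)/n$, $n\ge 1$, increases strictly to infinity, and $V(n)=O(n^2)$. The functions $n^\kappa$, $1<\kappa\le2$, are admissible.*

The critical branching processes with geometric offspring, with and without one immigrant per generation, have transition probabilities
$$\rho(i,j):=2^{-i-j-1}\binom{i+j}i,\qquad
\pi(i,j):=\begin{cases}\rho(i-1,j)&\text{if } i\ge1,\\ \delta_{0,j}&\text{if } i=0,\end{cases}\tag{2.1}$$
where $i,j\in\mathbb Z_+$. For $r\in\mathbb R$ and $\beta>0$ define
$$g(n):=e^{rn-\beta V(n)},\tag{2.2}$$
$$K(i,j):=\rho(i,j)\,g(i+j+1).\tag{2.3}$$
Then $g(0)=1$, and $g$ decays faster than any exponential. The matrix $K$ is symmetric, and with $n=i+j+1$,
$$\frac{K(i,j)K(i+1,j+1)}{K(i+1,j)K(i,j+1)}=\frac{n+1}n\,e^{-\beta v(n)}.\tag{2.4}$$
By (c), this ratio exceeds $1$ exactly when $n<N$, where
$$N=N(\beta):=\min\{n\ge1:\beta v(n)\ge\log(1+1/n)\}<\infty.\tag{2.5}$$

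**Side-lemma 2.** *For all $n\ge1$,*
$$\Big(1-\frac1N\Big)\frac n{n+1}\le e^{-\beta v(n)}\le\frac{\max(n,N)}{\max(n,N)+1}.\tag{2.6}$$

We let $K$ act on $\ell^2=\ell^2(\mathbb Z_+)$. Write $\lambda=\lambda(r,\beta)$ for its norm, and
$$\lambda_0:=\sup\{\|Kf\|:\|f\|\le1,\ f(0)=0\}.$$

**Side-lemma 3.** *The operator $K$ is compact and depends analytically on $(r,\beta)$ in operator norm. The number $\lambda$ is a simple eigenvalue with a strictly positive unit eigenvector $\varphi$, and all other eigenvalues have smaller modulus. Both $\lambda$ and $\varphi\in\ell^2$ are real-analytic in $(r,\beta)$. Moreover $\lambda_0$ is continuous and $\lambda_0<\lambda$.*

Put $\Lambda:=\log\lambda$ and
$$\nu(n):=\frac1\lambda\sum_{i+j+1=n}\varphi(i)K(i,j)\varphi(j),\qquad n\ge1.\tag{2.7}$$
This is a probability distribution. It plays the role of the law of the local time at a site far from both ends of the path. Since $\partial\lambda=\langle\varphi,(\partial K)\varphi\rangle$ for either partial derivative,
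$$\Lambda_r=\sum_n n\,\nu(n)>1,\qquad \Lambda_\beta=-\sum_nV(n)\,\nu(n),\tag{2.8}$$
where subscripts on $\Lambda$ denote partial derivatives. Consequently, for every $h\in\mathbb R$ the equation
$$\Lambda(r_*,\beta)=-h\tag{2.9}$$
has a unique solution $r_*=r_*(\beta,h)$. It is real-analytic, and decreasing in $h$. We define
$$\theta(\beta,h):=\frac1{\Lambda_r(r_*(\beta,h),\beta)}=-\partial_hr_*(\beta,h)\in(0,1).\tag{2.10}$$

## 3. Ray–Knight Representation of the Speed.

For integers $x,k\ge0$ let $T=T(k,x)$ be the $(k+1)$-st time $t\ge0$ such that $S(t)=x$ and $S(t+1)=x+1$. Let $\Delta(y)$ be the number of steps from $y+1$ to $y$ made by time $T$. Then $\Delta(x)=k$, and counting the departures from $y$ gives
$$L(T,y)=\Delta(y-1)+\Delta(y)+\mathbf 1_{\{0\le y\le x\}}.\tag{3.1}$$
The theorem of Knight (1963) describes the law of $\Delta$:

- $(\Delta(x+s))_{s\ge0}$ is a Markov chain with kernel $\pi$, started from $k$;
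- $(\Delta(x-s))_{s\ge0}$ is an independent Markov chain started from $k$, which makes its first $x+1$ steps with kernel $\rho$ and all later steps with kernel $\pi$.

Indeed, the directions of the successive departures from the various sites are independent fair coins. For $y\le x$, $\Delta(y-1)$ counts the left departures from $y$ that precede right departure number $\Delta(y)+\mathbf 1_{\{y\ge0\}}$. For $y>x$, $\Delta(y)$ counts the right departures from $y$ that precede left departure number $\Delta(y-1)$.

Let $Y_s$ be a Markov chain with kernel $\pi$, and set
$$\xi(k):=\mathbf E\Big(\prod_{s\ge1}g(Y_{s-1}+Y_s)\,\Big|\,Y_0=k\Big).$$
We have $\prod_yg(L(t,y))=e^{r(t+1)-\beta H(t)}$, and the step after time $t$ goes to the right with conditional probability $1/2$. Hence, for $x\ge0$,
$$
\begin{aligned}
\sum_{t\ge0}e^{r(t+1)}\mathbf E\big(e^{-\beta H(t)};S(t)=x\big)
&=2\sum_{k\ge0}\mathbf E\prod_yg\big(L(T(k,x),y)\big)\\
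&=2\sum_{k,l\ge0}\xi(k)K^{x+1}(k,l)\,\xi(l).
\end{aligned}\tag{3.2}
$$

**Proposition 1.** *The law of large numbers (1.4) holds with $\theta$ given by (2.10).*

*Proof.* Fix $\beta$ and let
$$W_t(h):=\mathbf E\big(e^{-\beta H(t)+hS(t)};S(t)\ge0\big).$$
We first show that for some $h_1>0$
$$\lim_{t\to\infty}\frac1t\log W_t(h)=-r_*(\beta,h)\qquad\text{for all }h\ge-h_1.\tag{3.3}$$

*Upper bound.* For $r\le r_*(\beta,0)$ we have $\lambda_0<\lambda\le1$. By continuity we can choose $h_1>0$ such that $\lambda_0<1$ for all $r\le r_*(\beta,-h_1)$.

Put $\widetilde K(0,j):=0$ and, for $k\ge1$,
$$\widetilde K(k,j):=\pi(k,j)g(k+j)=K(k-1,j).$$
The chain $Y$ is almost surely absorbed at $0$. Splitting according to the time of absorption gives $\xi=\sum_{m\ge0}\widetilde K^m\delta_0$. Since $\|\widetilde Kf\|=\|Kf\|$ and $(\widetilde Kf)(0)=0$, we have $\|\widetilde K^m\delta_0\|\le\lambda\lambda_0^{m-1}$ for $m\ge1$. Thus $\xi\in\ell^2$ whenever $\lambda_0<1$.

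If $h\ge-h_1$ and $r<r_*(\beta,h)$, then $\lambda_0<1$ and $e^h\lambda<1$. So (3.2) gives
$$\sum_{t\ge0}e^{r(t+1)}W_t(h)\le2\|\xi\|^2\sum_{x\ge0}e^{hx}\lambda^{x+1}<\infty.$$
This proves the upper bound in (3.3).

*Lower bound.* For $n\ge1$ let
$$B_n:=\mathbf E\big(e^{-\beta H(n-1)+hS(n)};\ 0\le S(s)<S(n)\text{ for all }0\le s<n\big)>0.$$
When two such paths are concatenated, the sites which contribute to their energies are disjoint. Hence $B_{n+m}\ge B_nB_m$, and $n^{-1}\log B_n$ has a limit.

The paths counted here with $S(n)=x+1$ are those with $n=T(0,x)+1$ and $\Delta(-1)=0$. Therefore
$$\sum_{n\ge1}e^{rn}B_n=\sum_{x\ge0}e^{h(x+1)}K^{x+1}(0,0).$$
At $r=r_*(\beta,h)$ this series diverges, because $e^h=1/\lambda$ and
$$K^{2m}(0,0)=\|K^m\delta_0\|^2\ge\lambda^{2m}\varphi(0)^2.$$
So $\lim n^{-1}\log B_n\ge-r_*(\beta,h)$. As $W_t(h)\ge2e^{-h}B_{t+1}$, we obtain (3.3).

*Conclusion.* Let $h\ge0$, $\theta=\theta(\beta,h)$ and $0<s<h_1$. By reflection, the endpoint $-x\le0$ has no more weight than the endpoint $x$. By Markov's inequality, the probability in (1.4) is thus at most
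$$\frac2{W_t(h)}\Big(e^{-s(\theta+\delta)t}W_t(h+s)+e^{s(\theta-\delta)t}W_t(h-s)\Big).$$
By (3.3) and (2.10), the exponential rate of this expression in $t$ is $-s\delta+o(s)$ as $s\to0$. This is negative for small $s$.

∎ (Proposition 1)

## 4. Proof of the Theorems.

The main step is to show that $\nu$ increases with $r$ in the likelihood ratio order.

**Proposition 2.** *For every $r\in\mathbb R$ and $\beta>0$, the sequence*
$$\sigma(n):=\partial_r\log\nu(n),\qquad n\ge1,\tag{4.1}$$
*is strictly increasing.*

We prove this in Section 5.4, and now deduce (1.5) from it. Like Liu (2024), we start by differentiating the eigenvalue formula for the speed.

Let $\hat\nu(n):=n\nu(n)/\Lambda_r$, which is a probability distribution by (2.8). Consider the energy per step,
$$\mathcal E(r,\beta):=-\frac{\Lambda_\beta}{\Lambda_r}=\sum_{n\ge1}\frac{V(n)}n\,\hat\nu(n).\tag{4.2}$$
By (2.9), $\partial_\beta r_*=-\Lambda_\beta/\Lambda_r$. Hence (2.10) gives
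$$\partial_\beta\frac1\theta=\Lambda_{r\beta}-\Lambda_{rr}\frac{\Lambda_\beta}{\Lambda_r}=-\Lambda_r\,\partial_r\mathcal E,$$
that is,
$$\partial_\beta\log\theta(\beta,h)=(\partial_r\mathcal E)\big(r_*(\beta,h),\beta\big).\tag{4.3}$$

The sequences $\varphi$ and $\partial_r\varphi$ are bounded, locally uniformly in $r$, and $\sum_{i+j+1=n}\rho(i,j)=1/2$. It follows that $\nu(n)+|\partial_r\nu(n)|=O(ng(n))$, again locally uniformly. So (4.2) may be differentiated term by term. Using
$$\partial_r\hat\nu(n)=\hat\nu(n)\Big(\sigma(n)-\sum_m\hat\nu(m)\sigma(m)\Big),$$
we find
$$\partial_r\mathcal E=\sum_{1\le m<n}\hat\nu(m)\hat\nu(n)\Big(\frac{V(n)}n-\frac{V(m)}m\Big)\big(\sigma(n)-\sigma(m)\big).\tag{4.4}$$
Every term is positive, by Side-lemma 1 and Proposition 2. So (4.3) yields (1.5). Together with Proposition 1 this proves Theorem 2, and with it Theorem 1.

∎ (Theorems 1 and 2)

## 5. Technical Lemmas.

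In Sections 5.1–5.3 we fix $r$, $\beta$ and a strictly positive sequence $\chi\in\ell^2$ which is *log-concave*, meaning that $\chi(b+1)/\chi(b)$ is non-increasing. We study the Markov kernel
$$P_\chi(a,b):=\frac{K(a,b)\chi(b)}{(K\chi)(a)}.\tag{5.1}$$
Fix $a\ge0$ and write $A:=a+1$. Let $X$ and $X'$ have the laws $p:=P_\chi(a,\cdot)$ and $p':=P_\chi(a+1,\cdot)$, respectively. Put
$$\mu:=\mathbf EX>0,\qquad F(k):=\mathbf P(X'\ge k)-\mathbf P(X\ge k).\tag{5.2}$$
Both laws decay faster than any exponential, so all sums in these three subsections converge absolutely.

Define
$$w(n):=\frac{g(n+1)}{2g(n)},\qquad R(b):=(A+b)\,w(A+b).$$
Note that $w(n+1)/w(n)=e^{-\beta v(n)}<1$. From (2.1) and (2.3),
$$A\,K(a+1,b)=R(b)\,K(a,b)=(b+1)\,K(a,b+1).\tag{5.3}$$
In particular, $p'(b)$ is proportional to $R(b)p(b)$.

We shall use Chebyshev's inequality, which says that two non-decreasing functions of $X$ have non-negative covariance, and the following comparison.

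**Side-lemma 4.** *Let $p_1,p_2$ be probability distributions on $\mathbb Z_+$ such that $p_2/p_1$ is non-decreasing, in the sense that $p_1(j)p_2(i)\le p_1(i)p_2(j)$ for $i<j$. Then $\sum_{j\ge k}p_1(j)\le\sum_{j\ge k}p_2(j)$ for every $k$.*

### *5.1. Raising the Initial State by One.*

**Lemma 1.** *For every $k\ge1$,*
$$-\min\Big(1,\frac kN\Big)\,p(k)\ \le\ F(k)\ \le\ \frac{(N-A)^+}{N+\mu}\cdot\frac{k\,p(k)}A.\tag{5.4}$$

*Proof.* Let $I:=\mathbf 1_{\{X\ge k\}}$. The two identities in (5.3) give two different comparisons between $F(k)$ and $\operatorname{Cov}(X,I)$. We obtain (5.4) by eliminating the covariance between them.

*Step 1: size-biasing.* Consider the probability distribution $p^*(b):=(b+1)p(b+1)/\mu$. By (5.3), $p'(b)/p^*(b)$ is proportional to $\chi(b)/\chi(b+1)$, which is non-decreasing. Side-lemma 4 gives
$$\mu\,\mathbf P(X'\ge k)\ge\mathbf E(X;X\ge k+1).\tag{5.5}$$
By Chebyshev's inequality, the right hand side is at least $\mu\,\mathbf P(X\ge k+1)$. Hence
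$$F(k)\ge-p(k).\tag{5.6}$$
The right hand side of (5.5) also equals $\operatorname{Cov}(X,I)+\mu\,\mathbf P(X\ge k)-kp(k)$. Hence
$$\operatorname{Cov}(X,I)\le kp(k)+\mu F(k).\tag{5.7}$$

*Step 2: the lower bound.* If $N=1$, then (5.6) is all we need. Let $N\ge2$ and $q:=1-1/N$. The first inequality in (2.6), with $n=A+b$, says that $R(b+1)\ge qR(b)$. So $p'(b)/(q^bp(b))$ is non-decreasing, and Side-lemma 4 gives
$$\mathbf P(X'\ge k)\ge\mathbf E(q^XI)/\mathbf Eq^X.$$
The function $b\mapsto q^b+b/N$ is non-decreasing, since its increments are $(1-q^b)/N$. Chebyshev's inequality and (5.7) therefore yield
$$F(k)\,\mathbf Eq^X\ge\operatorname{Cov}(q^X,I)\ge-\frac{\operatorname{Cov}(X,I)}N\ge-\frac{kp(k)+\mu F(k)}N.$$
In other words,
$$F(k)\,\mathbf E\big(q^X+X/N\big)\ge-kp(k)/N.$$
The expectation on the left is at least $1$, so $F(k)\ge-kp(k)/N$. Together with (5.6), this is the lower bound in (5.4).

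*Step 3: the upper bound.* Let $M:=\max(A,N)$. Since $\max(A+b,N)\le M+b$, the second inequality in (2.6) shows that $(M+b)\,w(A+b)$ is non-increasing in $b$. Put
$$\eta(b):=\frac b{M+b},\qquad \widetilde R(b):=\frac{M(A+b)}{M+b}=A+(M-A)\,\eta(b).$$
Then $\widetilde R/R$ is non-decreasing, so Side-lemma 4 gives $\mathbf P(X'\ge k)\le\mathbf E(\widetilde R(X)I)/\mathbf E\widetilde R(X)$. With $\bar\eta:=\mathbf E\eta(X)$, this reads
$$\big(A+(M-A)\bar\eta\big)F(k)\le(M-A)\operatorname{Cov}(\eta(X),I).\tag{5.8}$$

Next apply Side-lemma 4 to $p_1(b)=\eta(b)p(b)/\bar\eta$ and $p_2(b)=bp(b)/\mu$. Both vanish at $0$, and elsewhere $p_2/p_1$ is proportional to $M+b$. We get $\mathbf E(\eta(X)I)/\bar\eta\le\mathbf E(XI)/\mu$. Subtracting $\mathbf EI$ and using (5.7),
$$\operatorname{Cov}(\eta(X),I)\le\frac{\bar\eta}\mu\operatorname{Cov}(X,I)\le\frac{\bar\eta}\mu\,kp(k)+\bar\eta\,F(k).\tag{5.9}$$
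Insert (5.9) into (5.8). The terms $(M-A)\bar\eta F(k)$ cancel, leaving
$$A\,F(k)\le(M-A)\,\frac{\bar\eta}\mu\,kp(k).$$
Finally, $M-A=(N-A)^+$. Since $\eta$ is concave, Jensen's inequality gives $\bar\eta\le\mu/(M+\mu)\le\mu/(N+\mu)$.

∎ (Lemma 1)

### *5.2. Log-Concavity is Preserved.*

For geometric $\chi$, the next lemma follows from a result of Klartag and Lehec (2019).

**Lemma 2.** *The sequence $K\chi$ is strictly positive and log-concave.*

*Proof.* Positivity is clear. By (5.3), applied at $a$ and at $a+1$,
$$\frac{(K\chi)(a+1)}{(K\chi)(a)}=\frac{\mathbf ER(X)}A,\qquad
\frac{(K\chi)(a+2)}{(K\chi)(a+1)}=\frac{\mathbf ER(X'+1)}{A+1}.\tag{5.10}$$
Summation by parts gives
$$\mathbf ER(X'+1)-\mathbf ER(X)=\sum_{k\ge0}\big(R(k+1)-R(k)\big)\big(F(k)+p(k)\big).\tag{5.11}$$
By Lemma 1 and $F(0)=0$,
$$0\le F(k)+p(k)\le\frac{A+k}A\,p(k),\qquad k\ge0.$$
Since $w$ is decreasing, $R(k+1)-R(k)\le w(A+k)$. So (5.11) is at most
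$$\frac1A\sum_{k\ge0}(A+k)\,w(A+k)\,p(k)=\frac{\mathbf ER(X)}A.$$
Thus the second ratio in (5.10) does not exceed the first.

∎ (Lemma 2)

### *5.3. An Invariant Class of Increasing Functions.*

Let $\mathcal U$ be the set of functions $u:\mathbb Z_+\to\mathbb R$ such that
$$0\le u(k)-u(k-1)\le\max\Big(1,\frac Nk\Big)\qquad\text{for all }k\ge1.\tag{5.12}$$
This set depends neither on $r$ nor on $\chi$.

**Lemma 3.** *Let $u\in\mathcal U$ and $\tilde u(a):=a+\sum_bP_\chi(a,b)u(b)$. Then $\tilde u\in\mathcal U$, and*
$$\tilde u(a+1)-\tilde u(a)\ge P_\chi(a,0)\qquad\text{for all }a\ge0.\tag{5.13}$$

*Proof.* We have
$$\tilde u(A)-\tilde u(A-1)=1+\sum_{k\ge1}\big(u(k)-u(k-1)\big)F(k).\tag{5.14}$$
Since $\max(1,N/k)\min(1,k/N)=1$, the lower bound in (5.4) shows that (5.14) is at least
$$1-\sum_{k\ge1}p(k)=p(0).$$
This is (5.13). The upper bound in (5.4) shows that (5.14) is at most
$$1+\frac{(N-A)^+}{A(N+\mu)}\sum_{k\ge1}\max(k,N)\,p(k)\le1+\frac{(N-A)^+}A=\max\Big(1,\frac NA\Big).$$

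∎ (Lemma 3)

### *5.4. Proof of Proposition 2.*

We keep $\beta$ fixed and let $r$ vary. Put $\varphi_0(a):=2^{-a}$ and $\varphi_m:=K^m\varphi_0$. By Lemma 2, every $\varphi_m$ is strictly positive and log-concave. By Side-lemma 3,
$$\lambda^{-m}\varphi_m\to\langle\varphi_0,\varphi\rangle\,\varphi\quad\text{in }\ell^2.\tag{5.15}$$
Hence $\varphi$ is log-concave. Define
$$u_m(a):=\tfrac12\big(a+\partial_r\log\varphi_m(a)\big),\qquad u(a):=\tfrac12\big(a+\partial_r\log\varphi(a)\big).\tag{5.16}$$

*We first show that $u$ is strictly increasing.* Differentiate $\varphi_{m+1}=K\varphi_m$ in $\ell^2$, using $\partial_rK(a,b)=(a+b+1)K(a,b)$. The result is
$$u_{m+1}(a)=\tfrac12+a+\sum_bP_{\varphi_m}(a,b)\,u_m(b).\tag{5.17}$$
The function $u_0(a)=a/2$ belongs to $\mathcal U$. By Lemma 3 and induction, every $u_m$ belongs to $\mathcal U$, and
$$\partial_r\log\frac{e^r\varphi_{m+1}(a+1)}{\varphi_{m+1}(a)}=2\big(u_{m+1}(a+1)-u_{m+1}(a)\big)\ge2K(a,0)\frac{\varphi_m(0)}{\varphi_{m+1}(a)}.$$
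Integrate this over an interval $[r_1,r_2]$ and let $m\to\infty$. By (5.15) and Fatou's lemma,
$$\Big[\log\frac{e^r\varphi(a+1)}{\varphi(a)}\Big]_{r=r_1}^{r=r_2}\ge2\int_{r_1}^{r_2}\frac{K(a,0)\varphi(0)}{\lambda\varphi(a)}\,dr.$$
The function in brackets is differentiable and the integrand is continuous. Shrinking the interval to a point, we conclude that
$$u(a+1)-u(a)\ge\frac{K(a,0)\varphi(0)}{\lambda\varphi(a)}>0.\tag{5.18}$$

*We now pass from one generation to the sum of two,* by the argument of Efron (1965). The sequence $f(i):=\varphi(i)/i!$ is log-concave, and (2.7) can be written as
$$\nu(n)=\frac{(n-1)!\,g(n)}{2^n\lambda}\sum_{i=0}^{n-1}f(i)f(n-1-i).\tag{5.19}$$
Let $\alpha_n$ be the probability distribution on $\{0,\dots,n-1\}$ proportional to $f(i)f(n-1-i)$. Taking the logarithmic derivative of (5.19),
$$
\begin{aligned}
\sigma(n)&=n-\Lambda_r+\sum_i\alpha_n(i)\big(2u(i)+2u(n-1-i)-(n-1)\big)\\
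&=1-\Lambda_r+4\sum_i\alpha_n(i)\,u(i).
\end{aligned}\tag{5.20}
$$
For $0\le i\le n-1$, the ratio $\alpha_{n+1}(i)/\alpha_n(i)$ is proportional to $f(n-i)/f(n-1-i)$, which is non-decreasing in $i$. Also $\alpha_{n+1}(n)>0=\alpha_n(n)$. By Side-lemma 4, $\alpha_{n+1}$ stochastically dominates $\alpha_n$, and the two distributions differ. Since $u$ is strictly increasing, (5.20) gives $\sigma(n+1)>\sigma(n)$.

∎ (Proposition 2)

## 6. Proofs of the Side-Lemmas.

*Proof of Side-lemma 1.* By (a), the increments $V(n+1)-V(n)$ increase strictly. By (c), $\sum_n v(n)=\infty$, so they tend to infinity. The ratio $V(n)/n$ is the average of the first $n$ increments, and inherits both properties. By (b), $v$ is bounded, so $V(n)=O(n^2)$.

For $V(n)=n^\kappa$ we have
$$v(n)=\kappa(\kappa-1)\int_0^1\!\!\int_0^1(n+x+y)^{\kappa-2}\,dx\,dy.$$
This gives (a), (b) and the divergence in (c). The monotonicity in (c) is clear for $\kappa=2$. For $1<\kappa<2$ and $n\ge1$, use $z^{\kappa-2}=\Gamma(2-\kappa)^{-1}\int_0^\infty s^{1-\kappa}e^{-zs}ds$ to write, with a constant $c_\kappa>0$,
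$$v(n)=c_\kappa\int_0^\infty s^{1-\kappa}\Big(\frac{1-e^{-s}}s\Big)^2e^{-ns}ds,\qquad
\log\Big(1+\frac1n\Big)=\int_0^\infty\frac{1-e^{-s}}s\,e^{-ns}ds.$$
So the ratio in (c) is the mean of the decreasing function $c_\kappa s^{1-\kappa}(1-e^{-s})/s$ under the probability density proportional to $e^{-ns}(1-e^{-s})/s$. Passing from $n$ to $n+1$ reweights this density by the decreasing function $e^{-s}$. By Chebyshev's inequality, the mean does not decrease.

∎ (Side-lemma 1)

*Proof of Side-lemma 2.* If $n\ge N$, then $\beta v(n)\ge\log(1+1/n)$ by (c). If $n\le N$, then $\beta v(n)\ge\beta v(N)\ge\log(1+1/N)$ by (b). This is the second inequality in (2.6).

The first inequality is trivial for $N=1$, so let $N\ge2$. If $n<N$, then $e^{-\beta v(n)}>n/(n+1)$ by (2.5). If $n\ge N$, then $e^{-\beta v(n)}\ge e^{-\beta v(N-1)}>1-1/N$ by (b) and (2.5).

∎ (Side-lemma 2)

*Proof of Side-lemma 3.* The series $\sum_{i,j}|K(i,j)|=\frac12\sum_{n\ge1}|g(n)|$ converges locally uniformly for complex $r,\beta$ with $\operatorname{Re}\beta>0$. So $K$ is compact and holomorphic in operator norm.

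For real parameters $K$ is self-adjoint, so it has a real unit eigenvector $f$ with eigenvalue $\pm\lambda$. For any such $f$,
$$\lambda=|\langle f,Kf\rangle|\le\langle|f|,K|f|\rangle\le\lambda.$$
All entries of $K$ are positive, so equality forces $f$ to have constant sign. Hence the eigenvalue is $+\lambda$, and $f=Kf/\lambda$ vanishes nowhere. Two such vectors cannot be orthogonal, so $\lambda$ is simple.

The spectral projection $\Pi$ onto $\varphi$ is a contour integral of the resolvent around the isolated eigenvalue $\lambda$, and is therefore analytic in $(r,\beta)$. Hence $\varphi=\Pi\delta_0/\|\Pi\delta_0\|$ and $\lambda=\langle\varphi,K\varphi\rangle$ are real-analytic.

The continuity of $\lambda_0$ follows from that of $K$. By compactness, the supremum defining $\lambda_0$ is attained at some $f$ with $\|f\|\le 1$ and $f(0)=0$. This $f$ is not a non-zero multiple of $\varphi$, so $\|Kf\|<\lambda$.

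∎ (Side-lemma 3)

*Proof of Side-lemma 4.* Both distributions have total mass one, so
$$\sum_{j\ge k}p_2(j)-\sum_{j\ge k}p_1(j)=\sum_{i<k\le j}\big(p_1(i)p_2(j)-p_1(j)p_2(i)\big)\ge0.$$

∎ (Side-lemma 4)
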